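\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Periodic quivers and fractionally Calabi--Yau algebras]{Zamolodchikov periodic quivers come from fractionally Calabi--Yau algebras}
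\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keller derived the periodicity of the $T$-system of a pair of Dynkin diagrams from the fractional Calabi--Yau property of the tensor product of their path algebras. Galashin and Pylyavskyy later determined all bipartite recurrent quivers with a periodic $T$-system, and many of them are not products. We show that every such quiver comes from a fractionally Calabi--Yau algebra of global dimension $\leq 2$, whose generalized cluster category categorifies the $T$-system. The algebra is $2$-representation-finite precisely when the two Coxeter numbers of the quiver agree. It is obtained by gluing two hereditary algebras along a functor between module categories over quantum $SU(2)$.
\end{abstract}

\section*{Introduction}

Zamolodchikov \cite{Zam} predicted that certain recursions attached to Dynkin diagrams are periodic. This was proved by Fomin and Zelevinsky \cite{FZ} for one diagram, and by Keller \cite{Kel13} for a pair of diagrams $\Lambda,\Lambda'$ (see also \cite{IIKNS}). Keller's proof gives a reason for the periodicity. The algebra $\CC\Lambda\otimes\CC\Lambda'$ has global dimension $\leq 2$ and is fractionally Calabi--Yau, that is, a power of its Serre functor is a shift. The recursion describes mutations in its generalized cluster category \cite{Ami}, and these mutations are realized by an autoequivalence of finite order.

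\medskip
The same recursion, the $T$-system, is defined for any bipartite recurrent quiver. Galashin and Pylyavskyy \cite{GP} proved that it is periodic exactly when the quiver is given by a pair $(\Gamma,\Delta)$ of commuting Dynkin graphs on one set of vertices. Such pairs had been classified by Stembridge \cite{Ste} in his work on $W$-graphs. Besides the products, there are further infinite families and finitely many exceptional pairs. In \cite{GP} periodicity is established family by family, and by computer for the exceptional pairs. This leaves the question of whether Keller's explanation extends: is there a fractionally Calabi--Yau algebra behind every periodic quiver? In general there is no tensor product to start from, and to our knowledge the question was open.

We answer it positively (Theorem \ref{main}). To each pair $(\Gamma,\Delta)$, with Coxeter numbers $h$ and $h'$, we attach an algebra $B$ of global dimension $\leq 2$ which is fractionally Calabi--Yau of dimension $2-2/h-2/h'$. Its cluster category contains a cluster-tilting object with the given quiver, and the $T$-system is the list of exchange relations obtained from this object. When $h=h'$, the algebra $B$ is $2$-representation-finite. This extends the selfinjective potentials on square products found by Herschend and Iyama \cite{HI} to all periodic quivers with $h=h'$. The periodicity theorem of \cite{GP} is also recovered, without Stembridge's list and without a computer.

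We regard $\Delta$ as an intertwiner between the components of $\Gamma$, and lift it to a functor between their derived categories. For this we use the module categories over quantum $SU(2)$ of \cite{KO,Ost}. Functors between them are the categorical form of Ocneanu's connections \cite{Ocn}, and their relation with quiver representations is familiar from \cite{MOV}. This lifting is the only step at which Dynkin types are treated separately. The rest follows the pattern of \cite{Kel13}, with iterated mutation of a semiorthogonal decomposition in place of the tensor product. Periodic decompositions of this kind are studied in \cite{DKS}.

\medskip
Section 1 collects what we need on cluster categories, Dynkin quivers and module categories. In section 2 we recall the periodic quivers and state the main theorem. The algebra is constructed in section 3. In section 4 we compute its Serre functor and prove the theorem. Section 5 contains examples.

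\section{Background: Cluster categories, Dynkin quivers and module categories}

Algebras are finite dimensional over $\CC$, and modules are finite dimensional right modules. The arrows of the quiver of an algebra point in the direction of the irreducible maps between its projective modules. We write $\Dd(B)$ for the bounded derived category of $B$. If $B$ has finite global dimension, $\Se$ denotes the Serre functor of $\Dd(B)$, and $\Se_2=\Se[-2]$. A triangle functor $F$ between two such categories has a left adjoint $F^L$ and a right adjoint $F^R$.

\subsection{Generalized cluster categories}

Let $B$ be basic of global dimension $\leq 2$. Its generalized cluster category $\Cc_B$ \cite{Ami} comes with a triangle functor $\pi\colon\Dd(B)\to\Cc_B$ such that
\begin{equation}\label{orbit}
\Hom_{\Cc_B}(\pi X,\pi Y)=\bigoplus_{r\in\ZZ}\Hom_{\Dd(B)}(X,\Se_2^{-r}Y).
\end{equation}
The algebra $B$ is \emph{$\tau_2$-finite} if $\End(\pi B)$ is finite dimensional. It is \emph{$2$-representation-finite} if it has a $2$-cluster-tilting module.

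\begin{thm}\label{cluster}
Let $B$ be $\tau_2$-finite.
\begin{itemize}
\item[(a)] \cite[Thm 4.10]{Ami} The category $\Cc_B$ is $\Hom$-finite and $2$-Calabi--Yau, and $\pi B$ is cluster-tilting.
\item[(b)] \cite[Section 6]{Kel11} Add to the quiver of $B$ a reverse arrow $\rho_r$ for each element $r$ of a minimal set of relations. Then $\End(\pi B)$ is the Jacobian algebra of the potential $\sum_r\rho_r r$ on this quiver.
\item[(c)] \cite[Thm 5.1]{IY} Let $X\to U'\to Y\to X[1]$ be a triangle in $\Cc_B$ with $U'\in\add U$, where $U\oplus X$ and $U\oplus Y$ are rigid. If one of these two objects is cluster-tilting, then so is the other.
\item[(d)] \cite[Thm 3.1, Prop. 3.6]{IO} The algebra $B$ is $2$-representation-finite if and only if $(\pi B)[2]\simeq\pi B$, if and only if $\End(\pi B)$ is selfinjective.
\end{itemize}
\end{thm}

\subsection{Derived categories of Dynkin quivers}\label{dynkin}

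By a \emph{Dynkin graph} we mean a finite disjoint union $G$ of $ADE$ diagrams which all have the same Coxeter number $h\geq3$. We identify a graph with its adjacency matrix, and write $e_i$ for the basis vector of the vertex $i$. Define polynomials $U_p$ for $p\in\ZZ$ by
$$U_0=1,\qquad U_1=x,\qquad U_{p+1}=xU_p-U_{p-1}.$$
Thus $U_{-1}=0$ and $U_{-2}=-1$. The eigenvalues of $G$ have the form $2\cos(e\pi/h)$ with $0<e<h$. We have $U_{h-1}(G)=0$, and $\nu=U_{h-2}(G)$ is the matrix of an involution of the vertex set.

Fix a proper colouring $\alpha$ of $G$ by $\ZZ/2$. Let $H_G$ be the path algebra of the bipartite orientation whose simple projective modules have colour $0$. For $a\in\ZZ$ and $\alpha(i)\equiv a$ we define $E_a(i)\in\Dd(H_G)$ as follows: the $E_0(i)$ and $E_1(i)$ are the indecomposable projectives, and $E_{a+2}(i)=\tau^{-1}E_a(i)$, where $\tau=\Se[-1]$. For a non-negative integer vector $x$ supported on the colour $a$ we put $E_a(x)=\bigoplus_iE_a(i)^{x_i}$. These objects form the \emph{column} $\Ee_a$. The following facts are classical \cite{Hap}.

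\begin{itemize}
\item[(D1)] The Auslander--Reiten triangles are $E_a(i)\to E_{a+1}(Ge_i)\to E_{a+2}(i)\to E_a(i)[1]$.
\item[(D2)] The indecomposable modules are the $E_a(i)$ with $0\leq a<h$, and $E_{a+h}(\nu i)\simeq E_a(i)[1]$.
\item[(D3)] The space $\Hom(E_a(i),E_{a+p}(j)[n])$ vanishes unless $n=-\fl{p/h}$. For this value of $n$ it has dimension $(-1)^nU_p(G)_{ij}$.
\item[(D4)] Two consecutive columns generate $\Dd(H_G)$. The category $\thick\Ee_a$ consists of the sums of shifts of objects of $\Ee_a$. It is the right orthogonal of $\thick\Ee_{a+1}$ and the left orthogonal of $\thick\Ee_{a-1}$.
\end{itemize}

\subsection{Module categories over quantum $SU(2)$}

Let $\Vv$ be the braided fusion category of $SU(2)$ at level $h-2$. It has simple objects $V_0,\dots,V_{h-2}$. The object $V=V_1$ is self-dual, the class of $V_p$ is $U_p([V])$, and $V_{h-2}\otimes V_{h-2}\simeq V_0$. We refer to \cite[Ch. 7]{EGNO} for module categories and module functors.

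\begin{thm}[Kirillov--Ostrik \cite{KO}, Ostrik \cite{Ost}]\label{KO}
Let $G$ be an $ADE$ diagram with Coxeter number $h$. There is a semisimple $\Vv$-module category $\Mm_G$, with simple objects $m_i$ indexed by the vertices, such that $V\otimes m_i\simeq\bigoplus_jm_j^{G_{ij}}$. It has the following properties.
\begin{itemize}
\item[(a)] For each vertex $i$, the category $\Mm_G$ is equivalent to that of right modules over an algebra $R_i$ in $\Vv$. The object $m_i$ corresponds to $R_i$, and $m_j$ to a module with underlying object $\bigoplus_{p=0}^{h-2}V_p^{U_p(G)_{ij}}$.
\item[(b)] In type $A$ we have $\Mm_G=\Vv$, and $R_i=V_0$ can only occur in this type.
\item[(c)] In types $E_6$ and $E_8$, the category $\Mm_G$ is a tensor category on which $\Vv$ acts by left multiplication through a tensor functor. Its unit is the end of a longest leg.
\end{itemize}
\end{thm}

A left $R_i$-module $m'$ in another module category $\Mm'$ gives a module functor $-\otimes_{R_i}m'\colon\Mm_G\to\Mm'$, which sends $m_i$ to $m'$. The adjoint of a module functor is again a module functor.

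\section{Periodic quivers and their algebras}

Here we recall the quivers with a periodic $T$-system, divide their vertices into four layers, and state our result.

\subsection{Bigraphs: Results of \cite{GP} and \cite{Ste}}

\begin{dfn}
An \emph{admissible $ADE$ bigraph} is a pair $(\Gamma,\Delta)$ of graphs on a finite set $I$ such that:
\begin{itemize}
\item $\Gamma$ and $\Delta$ have no common edge, and their union is connected and bipartite;
\item all components of $\Gamma$ and of $\Delta$ are $ADE$ diagrams;
\item $\Gamma\Delta=\Delta\Gamma$.
\end{itemize}
Fix a proper colouring $\epsilon\colon I\to\ZZ/2$ of the union. The quiver $Q$ of the bigraph is obtained by orienting the edges of $\Delta$ from colour $0$ to colour $1$, and those of $\Gamma$ from colour $1$ to colour $0$.
\end{dfn}

The \emph{$T$-system} is the recursion
\begin{equation}\label{Tsystem}
x_{t-1}(i)\,x_{t+1}(i)=\prod_jx_t(j)^{\Gamma_{ij}}+\prod_jx_t(j)^{\Delta_{ij}}
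\end{equation}
for variables $x_t(i)$ with $t\equiv\epsilon(i)$. It is defined more generally for \emph{recurrent} bipartite quivers, those which are reversed by mutating all the vertices of either colour. The main theorem of \cite{GP} states that the $T$-system of a connected bipartite recurrent quiver is periodic if and only if the quiver comes from an admissible $ADE$ bigraph.

The Perron--Frobenius vector of $\Gamma+\Delta$ is unique up to a scalar, so it is a positive eigenvector of both $\Gamma$ and $\Delta$. Hence the components of $\Gamma$ have a common Coxeter number $h$, and those of $\Delta$ have a common Coxeter number $h'$. If $h$ or $h'$ equals $2$, then $Q$ is a Dynkin quiver, and its path algebra is the required algebra. From now on we assume $h,h'\geq3$. We put $\nu=U_{h-2}(\Gamma)$ and $\nu'=U_{h'-2}(\Delta)$. These two involutions commute.

\subsection{The four layers}

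Let $G$ and $G'$ be $ADE$ diagrams with the same Coxeter number, and let $u$ and $u'$ be their positive eigenvectors of length $1$. An \emph{intertwiner} from $G$ to $G'$ is a non-zero matrix $D$ with entries in $\NN$ such that $G'D=DG$. We write $\|D\|$ for its operator norm.

\begin{lem}\label{norm}
An intertwiner satisfies $Du=\|D\|u'$ and $D^tu'=\|D\|u$. Assume that $\|D\|<2$. Then $D$ has entries in $\{0,1\}$. If a vertex $o$ of $G$ or $G'$ carries the smallest of all the coordinates of $u$ and $u'$, then the column or row of $D$ indexed by $o$ has exactly one non-zero entry.
\end{lem}

\begin{proof}
The vector $Du$ is an eigenvector of $G'$ for its largest eigenvalue. So $Du=\ell u'$, and likewise $D^tu'=\ell u$, with $\ell=\langle Du,u'\rangle>0$. The non-negative matrix $D^tD$ has the positive eigenvector $u$, hence $\ell=\|D\|$. The entries of $D$ are at most $\|D\|$. Finally, if $o$ is in $G$, then $0<\sum_jD_{jo}u'_j=\ell u_o<2u_o$, so this sum has a single term. The case $o\in G'$ is symmetric.
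\end{proof}

For two components $C,C'$ of $\Gamma$, the block $\Delta_{C'C}$ of $\Delta$ is either zero or an intertwiner of norm $<2$. The next lemma goes back to \cite{Ste}; we include a proof.

\begin{lem}\label{tree}
No edge of $\Delta$ joins two vertices of the same component of $\Gamma$. The graph on the components of $\Gamma$ in which $C$ and $C'$ are adjacent when $\Delta_{C'C}\neq0$ is a tree.
\end{lem}

\begin{proof}
Suppose that such an edge exists. Choose it so that the $\Gamma$-path $x_0,\dots,x_d$ between its ends is as short as possible. Then $d\geq2$. The $(x_1,x_d)$ entry of $\Gamma\Delta=\Delta\Gamma$ is positive, so $x_1$ is $\Delta$-adjacent to a $\Gamma$-neighbour $x_{d+1}$ of $x_d$. By minimality $x_{d+1}\neq x_{d-1}$. Repeating the argument gives an infinite path without backtracking in a finite tree, which is absurd.

By Lemma \ref{norm}, the span of the positive eigenvectors of the components is stable under $\Delta$, which acts on it by the symmetric matrix $(\|\Delta_{C'C}\|)$. The non-zero entries of this matrix are at least $1$, and its norm is less than $2$. So the graph has no cycle. It is connected because $\Gamma\cup\Delta$ is.
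\end{proof}

A proper colouring of this tree gives a map $\beta\colon I\to\ZZ/2$ which is constant along $\Gamma$ and changes along $\Delta$. Then $\alpha=\beta+\epsilon$ changes along $\Gamma$ and is constant along $\Delta$. For integers $a$ and $b$, let
$$I_{ab}=\{i\in I:\ \alpha(i)\equiv a,\ \beta(i)\equiv b\}.$$
The arrows of $Q$ go around the four layers:
$$I_{00}\xrightarrow{\ \Delta\ }I_{01}\xrightarrow{\ \Gamma\ }I_{11}\xrightarrow{\ \Delta\ }I_{10}\xrightarrow{\ \Gamma\ }I_{00}.$$

\subsection{Main result}

The following theorem is proved in sections 3 and 4. As before, $T_t(x)$ stands for $\bigoplus_iT_t(i)^{x_i}$.

\begin{thm}\label{main}
Let $(\Gamma,\Delta)$ be an admissible $ADE$ bigraph with quiver $Q$ and Coxeter numbers $h,h'\geq3$. Put $N=\operatorname{lcm}(h,h')$. There is a $\tau_2$-finite algebra $B$ of global dimension $\leq2$ with the following properties.
\begin{enumerate}
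\item On $\Dd(B)$ there is an isomorphism of functors
$$\Se^N\simeq[\,2N-2N/h-2N/h'\,].$$
\item The quiver of $B$ is obtained from $Q$ by deleting the arrows from $I_{10}$ to $I_{00}$. The algebra $\End(\pi B)$ is the Jacobian algebra of $Q$ with a potential which is a linear combination of $4$-cycles.
\item There are indecomposable objects $T_t(i)\in\Cc_B$, for $t\equiv\epsilon(i)$, such that the sums $T_t=\bigoplus_iT_t(i)$ satisfy $T_0\oplus T_1=\pi B$, and $T_t\oplus T_{t+1}$ is cluster-tilting for all $t\in\ZZ$. The space $\Ext^1(T_{t+1}(i),T_{t-1}(i))$ has dimension $1$, the exchange triangles are
\begin{align*}
&T_{t-1}(i)\to T_t(\Delta e_i)\to T_{t+1}(i)\to T_{t-1}(i)[1],\\
&T_{t+1}(i)\to T_t(\Gamma e_i)\to T_{t-1}(i)\to T_{t+1}(i)[1],
\end{align*}
and we have $T_t(i)[1]\simeq T_{t+h'}(\nu'i)\simeq T_{t-h}(\nu i)$.
\item The algebra $B$ is $2$-representation-finite if and only if $h=h'$.
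\end{enumerate}
\end{thm}

\begin{rem}
Palu's cluster character \cite{Pal} sends the summands of $\pi B$ to independent variables. It sends a pair of exchange triangles with one-dimensional $\Ext^1$ to an exchange relation. By (3), the characters of the $T_t(i)$ therefore form the general solution of \eqref{Tsystem}, and $x_{t+h+h'}(\nu\nu'i)=x_t(i)$. This recovers the periodicity proved in \cite{GP}. The new content of the theorem is the existence of $B$ when the bigraph is not a product.
\end{rem}

\section{Construction of an algebra}

In subsection 3.1 we lift intertwiners to module functors, and in subsection 3.2 we pass to derived categories. In subsection 3.3 we glue the components of $\Gamma$ along these functors. The resulting algebra $A$ will turn out to be derived equivalent to $B$.

\subsection{Lifting intertwiners}

The \emph{matrix} of a module functor $\Mm_G\to\Mm_{G'}$ is the map that it induces on Grothendieck groups. It is an intertwiner if the functor is non-zero. We need a converse.

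\begin{prop}\label{lift}
Let $G$ and $G'$ be $ADE$ diagrams with the same Coxeter number. Every intertwiner $D$ from $G$ to $G'$ with $\|D\|<2$ is the matrix of a module functor $\Mm_G\to\Mm_{G'}$.
\end{prop}

\begin{proof}
Passing to the adjoint functor transposes the matrix, so we may exchange $G$ and $G'$. Let $0$ be the end of a longest leg of $G$. If the vectors $U_p(G)e_0$ span the whole space, we say that $e_0$ is \emph{cyclic}. In that case an intertwiner is determined by its column $De_0$. There are four cases.

\medskip\noindent\textit{Case 1: $G$ has type $A$.}
Let $m'\in\Mm_{G'}$ be an object of class $De_0$. The module functor $x\mapsto x\otimes m'$ on $\Mm_G=\Vv$ has the right column at $0$, and $e_0$ is cyclic.

\medskip\noindent\textit{Case 2: $G=G'$ has type $E_6$ or $E_8$.}
By Theorem \ref{KO}(c), right multiplication by an object of class $De_0$ is a module functor with the right column at $0$. In type $E_8$ the characteristic polynomial of $G$ is irreducible over $\mathbb{Q}$, so $e_0$ is cyclic. In type $E_6$, label the long path $0,\dots,4$ and call the last vertex $5$. The vectors $U_p(G)e_0$ for $0\leq p\leq5$ are
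$$e_0,\quad e_1,\quad e_2,\quad e_3+e_5,\quad e_2+e_4,\quad e_1+e_3,$$
so $e_0$ is again cyclic.

\medskip\noindent\textit{Case 3: $G=G'$ has type $E_7$.}
Label the long path $0,\dots,5$, with the vertex $6$ attached to $3$. The vectors $U_p(G)e_0$ for $0\leq p\leq6$ are
$$e_0,\quad e_1,\quad e_2,\quad e_3,\quad e_4+e_6,\quad e_3+e_5,\quad e_2+e_4,$$
so $e_0$ is cyclic. The smallest coordinate of $u$ is $u_0$. Hence $De_0=e_j$ for some $j$, by Lemma \ref{norm}. It follows that $De_3=U_3(G)e_j$ and $De_5=(U_5-U_3)(G)e_j$. We find
\begin{align*}
De_3&=e_1+2e_3&&\text{for }j=4,\\
De_5&=e_0+e_4-e_6&&\text{for }j=5,\\
De_5&=e_3-e_5&&\text{for }j=6.
\end{align*}
All three are impossible, since $D$ has entries in $\{0,1\}$. So $j\leq3$ and $D=U_j(G)$. This is the matrix of $V_j\otimes-$, which is a module functor by means of the braiding.

\medskip\noindent\textit{Case 4: $G=D_n$, and $G'$ is not of type $A$.}
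Label the long leg and the branch vertex $0,\dots,n-3$, and call the two other vertices $f$ and $f'$. We have $h=2n-2$, and
$$U_p(G)e_0=U_{h-2-p}(G)e_0=e_p\quad(0\leq p\leq n-3),\qquad U_{n-2}(G)e_0=e_f+e_{f'}.$$
So $R_0=V_0\oplus V_{h-2}$, and the $R_0$-modules $m_f$ and $m_{f'}$ have the same underlying object $V_{n-2}$.

We first show that $De_0$ is a basis vector. Put $\lambda=2\cos(\pi/h)$ and $\mu=\sum_{p=0}^{h-2}U_p(\lambda)^2$. The orthogonality relations for sines give $\sum_{p=0}^{h-2}U_p(\lambda)U_p(G)=\mu\,uu^t$, and similarly for $G'$. Thus $\mu u_i^2$ is the Frobenius--Perron dimension of $R_i$. This dimension is $2$ for the vertex $0$. By Theorem \ref{KO}(b) it is at least $2$ for every vertex of $G$ and of $G'$. Lemma \ref{norm} now gives $De_0=e_j$ for a vertex $j$ of $G'$.

Since $U_{h-2}(G)e_0=e_0$, we have $U_{h-2}(G')e_j=e_j$. So there is an isomorphism $V_{h-2}\otimes m_j\to m_j$. The multiplication $V_{h-2}\otimes V_{h-2}\to V_0$ of $R_0$ is non-zero, because its module category is semisimple. Hence exactly two scalar multiples of this isomorphism are associative, and they differ by a sign. They define non-isomorphic left $R_0$-modules $m^+$ and $m^-$, and $R_0\otimes m_j\simeq m^+\oplus m^-$.

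Let $D^\pm$ be the matrix of $-\otimes_{R_0}m^\pm$. It has the same column at $0$ as $D$. Therefore it agrees with $D$ on $e_0,\dots,e_{n-3}$ and on $e_f+e_{f'}$. By Lemma \ref{norm} it also has the same norm $u'_j/u_0$, so its entries lie in $\{0,1\}$. It remains to compare
$$z=D(e_f-e_{f'})\qquad\text{and}\qquad z^\pm=D^\pm(e_f-e_{f'}).$$
The sum of the two functors sends a module $x$ to $x\otimes m_j$, which depends only on the underlying object of $x$. Hence $z^-=-z^+$.

The vectors $z$ and $z^+$ lie in $\ker G'$ and have entries in $\{0,\pm1\}$. Both are congruent to $D(e_f+e_{f'})$ modulo $2$, so they have the same support. We claim that $z=\pm z^+$. This is clear if $\dim\ker G'\leq1$. Otherwise $G'=D_n$ with $n$ even. A non-zero vector of its kernel with entries in $\{0,\pm1\}$ is then, up to sign, either $e_f-e_{f'}$, or the alternating sum of $e_0,e_2,\dots,e_{n-4}$ and exactly one of $e_f,e_{f'}$. These vectors have distinct supports, which proves the claim. So $D=D^+$ or $D=D^-$.

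\medskip
The Coxeter numbers of $E_6$, $E_7$ and $E_8$ are distinct, so the four cases are exhaustive up to exchanging $G$ and $G'$.
\end{proof}

\subsection{Functors preserving the columns}

Let $G$ and $G'$ be coloured Dynkin graphs with the same Coxeter number. Let $D$ be a matrix with entries in $\NN$ which preserves the colours and satisfies $G'D=DG$. We use primes for the objects of $\Dd(H_{G'})$.

\begin{dfn}
A triangle functor $F\colon\Dd(H_G)\to\Dd(H_{G'})$ is \emph{columnar with matrix $D$} if $FE_a(i)\simeq E'_a(De_i)$ for all $a$ and $i$.
\end{dfn}

\begin{lem}\label{adjoint}
If $F$ is columnar with matrix $D$, then $F^L$ is columnar with matrix $D^t$.
\end{lem}

\begin{proof}
We have $\Hom(F^LE'_a(j),E_c(i)[n])\simeq\Hom(E'_a(j),E'_c(De_i)[n])$. For $c=a-1$ this vanishes, so $F^LE'_a(j)\in\thick\Ee_a$ by (D4). For $c=a$ it has dimension $\delta_{n0}D_{ji}$, which determines the object.
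\end{proof}

\begin{prop}\label{bimodule}
Assume that $G$ and $G'$ are connected and that $0<\|D\|<2$. There is an $H_G$-$H_{G'}$-bimodule $X$ such that $F=-\otimes^{\mathbf L}X$ is columnar with matrix $D$. Every bimodule endomorphism of $X$ is a scalar.
\end{prop}

\begin{proof}
\textit{Step 1: Construction of $X$.}
The colouring gives a decomposition $\Mm_G=\Mm_0\oplus\Mm_1$. For $c\in\ZZ/2$, let $\rep_cG$ be the category of triples
$$(x,\ y,\ g\colon V\otimes x\to y),\qquad x\in\Mm_{c+1},\quad y\in\Mm_c.$$
This is the category of representations of the bipartite orientation of $G$ whose simple projectives have colour $c$. In particular $\rep_0G$ is the module category of $H_G$. By the self-duality of $V$, the map $g$ corresponds to a map $\tilde g\colon x\to V\otimes y$. Define
$$\sigma\colon\rep_cG\to\rep_{c+1}G,\qquad(x,y,g)\mapsto(y,\ \operatorname{coker}\tilde g,\ \mathrm{can}).$$
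Up to multiplying the arrows by non-zero scalars, $\sigma$ is the product of the Bernstein--Gelfand--Ponomarev reflection functors at the vertices of colour $c+1$. On a tree such scalars do not affect isomorphism classes. Hence
$$E_a(i)\simeq\sigma^a(0,m_i,0)\qquad\text{for }0\leq a<h\text{ and }\alpha(i)\equiv a.$$

Proposition \ref{lift} gives a module functor $\Phi$ with matrix $D$. It induces exact functors $\rep_cG\to\rep_cG'$. These commute with $\sigma$ up to isomorphism, and send $(0,m_i,0)$ to $(0,\Phi m_i,0)$. So the exact functor obtained for $c=0$ sends $E_a(i)$ to $E'_a(De_i)$ when $0\leq a<h$. It is given by tensoring with a bimodule $X$. Its derived functor is columnar by (D2), since $DU_{h-2}(G)=U_{h-2}(G')D$.

\medskip\noindent\textit{Step 2: Endomorphisms of $X$.}
A bimodule endomorphism $\eta$ acts on the spaces $W_a(j,i)=\Hom(E'_a(j),FE_a(i))$, which have dimension $D_{ji}$. Let $j$ have colour $a$ and let $i$ have colour $a+1$. Consider the Auslander--Reiten triangle starting at $E'_a(j)$, and the image under $F$ of the one ending at $E_{a+1}(i)$. By (D4) they give isomorphisms
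$$\bigoplus_{j'\sim j}W_{a+1}(j',i)\ \simeq\ \Hom(E'_a(j),FE_{a+1}(i))\ \simeq\ \bigoplus_{i'\sim i}W_a(j,i'),$$
where $\sim$ denotes adjacency. Both commute with $\eta$. We deduce two rules.
\begin{itemize}
\item If $\eta$ kills $W_{a+1}(-,i)$, then it kills $W_a(-,i')$ for all $i'\sim i$.
\item If $\eta$ kills $W_a(j,-)$, then it kills $W_{a+1}(j',-)$ for all $j'\sim j$.
\end{itemize}
By Lemma \ref{norm}, some column or row of $D$, indexed by a vertex $o$, has sum $1$. If it is a column, choose $a\gg0$ of the colour of $o$. The space $\bigoplus_jW_a(j,o)$ is a line, so after subtracting a scalar we may assume that $\eta$ kills it. Since $G$ is connected, the first rule shows that $\eta$ kills all the $W_0(j,i)$ and $W_1(j,i)$. If it is a row, choose $a\ll0$ and use the second rule to reach the same conclusion. Thus $\eta$ vanishes on $F(H_G)=X$.
\end{proof}

\subsection{Application to a bigraph}

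For $b\in\ZZ$, let $\Gamma_b$ be the union of the components of $\Gamma$ on which $\beta\equiv b$, coloured by $\alpha$. Put $H_b=H_{\Gamma_b}$. Whenever $C\subset\Gamma_1$ and $C'\subset\Gamma_0$ are components with $\Delta_{C'C}\neq0$, Proposition \ref{bimodule} gives a bimodule $X_{C'C}$. Let $X$ be the direct sum of these bimodules, and define
$$A=\begin{pmatrix}H_0&0\\X&H_1\end{pmatrix}.$$
This algebra has finite global dimension. The functor $F=-\otimes^{\mathbf L}_{H_1}X\colon\Dd(H_1)\to\Dd(H_0)$ is columnar with matrix $\Delta$. Here and below we write $\Delta$ also for the relevant block of $\Delta$.

\begin{lem}\label{inner}
An automorphism $\phi$ of $A$ which fixes the isomorphism class of each indecomposable projective module is inner.
\end{lem}

\begin{proof}
We modify $\phi$ by inner automorphisms. First we may assume that it fixes the primitive idempotents, so that it preserves $H_0$, $H_1$ and $X$. It then rescales the arrows of $H_0$ and $H_1$. Since $\Gamma$ is a forest, we may assume that $\phi$ is the identity on $H_0\times H_1$. Now $\phi$ restricts to a bimodule automorphism of each $X_{C'C}$, which is a non-zero scalar by Proposition \ref{bimodule}. These scalars are indexed by the edges of the tree of Lemma \ref{tree}. Hence $\phi$ is conjugation by an invertible central element of $H_0\times H_1$.
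\end{proof}

\section{Computation of the Serre functor}

We now construct objects of $\Dd(A)$ indexed by $\ZZ^2$, on which $\Se_2$ acts by a translation. We compute the morphisms between them and deduce Theorem \ref{main}.

\subsection{A grid of objects}

For $b=0,1$, let $P_b\colon\Dd(H_b)\to\Dd(A)$ be the derived tensor product with the row of $A$ containing $H_b$. These functors are fully faithful, their images generate $\Dd(A)$, and
$$\Hom(P_1M',P_0M)=0,\qquad P_0^RP_1\simeq F$$
for all $M$ and $M'$. Define fully faithful functors $P_b\colon\Dd(H_b)\to\Dd(A)$ for all $b\in\ZZ$ by the rule
$$P_{b+2}=\Se_2^{-1}\circ P_b\circ\tau.$$

\begin{lem}\label{mutation}
For all $b\in\ZZ$ the following holds.
\begin{itemize}
\item[(a)] The images of $P_b$ and $P_{b+1}$ generate $\Dd(A)$, and there are no morphisms from the second to the first.
\item[(b)] The functor $F_b=P_b^RP_{b+1}$ is columnar with matrix $\Delta$.
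\item[(c)] For $M\in\Dd(H_b)$ there is a triangle $P_bM\to P_{b+1}F_b^LM\to P_{b+2}M\to P_bM[1]$.
\end{itemize}
\end{lem}

\begin{proof}
We first show that (a) for $b$ implies (c) for $b$. We have $P_{b+1}^LP_b\simeq F_b^L$. Let $Z$ be the cone of the unit $P_bM\to P_{b+1}P_{b+1}^LP_bM$. It has no morphisms to the image of $P_{b+1}$. By (a), the cone of the unit $Y\to P_bP_b^LY$ lies in that image for every $Y\in\Dd(A)$. So, naturally in $Y$,
$$\Hom(Z,Y)\simeq\Hom(Z,P_bP_b^LY)\simeq\Hom(M[1],P_b^LY).$$
On the other hand $P_{b+2}M=\Se^{-1}P_b\Se M[1]$. Applying Serre duality in $\Dd(A)$ and then in $\Dd(H_b)$ gives
$$\Hom(P_{b+2}M,Y)\simeq\Hom(Y,P_b\Se M[1])^*\simeq\Hom(M[1],P_b^LY).$$
Hence $Z\simeq P_{b+2}M$, which proves (c).

This triangle and the orthogonality of $Z$ give (a) for $b+1$. Applying $P_{b+1}^R$ to it gives $F_{b+1}M\simeq F_b^LM$. So (a) and (b) for $b$ imply (a) and (b) for $b+1$, by Lemma \ref{adjoint}. They hold for $b=0$. By the definition of $P_{b+2}$, they hold for $b$ if and only if they hold for $b+2$. So they hold for all $b$.
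\end{proof}

For $(a,b)\in\ZZ^2$ and $i\in I_{ab}$ we put
$$P_{a,b}(i)=P_bE_a(i),\qquad P_{a,b}=\bigoplus_{i\in I_{ab}}P_{a,b}(i),$$
and we extend the notation to vectors as before. The objects $P_{a,b}(i)$ are indecomposable. Those with $a,b\in\{0,1\}$ are the indecomposable projective $A$-modules. By definition,
\begin{equation}\label{translate}
\Se_2^{-1}P_{a,b}(i)\simeq P_{a+2,b+2}(i).
\end{equation}
From (D1) and Lemma \ref{mutation} we obtain triangles
\begin{align}
&P_{a,b}(i)\to P_{a+1,b}(\Gamma e_i)\to P_{a+2,b}(i)\to P_{a,b}(i)[1],\label{triG}\\
&P_{a,b}(i)\to P_{a,b+1}(\Delta e_i)\to P_{a,b+2}(i)\to P_{a,b}(i)[1].\label{triD}
\end{align}

\subsection{Morphisms in the grid}

For fixed $b$, the objects $P_{a,b}(i)$ lie in a copy of the derived category of a Dynkin graph. The next lemma shows that this is also true for fixed $a$. Let $\Delta_a$ be the union of the components of $\Delta$ on which $\alpha\equiv a$, coloured by $\beta$.

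\begin{lem}\label{row}
Let $\Ll_a=\thick(P_{a,0}\oplus P_{a,1})$. Then $\Ll_a$ contains all the $P_{a,b}(i)$, and there is a triangle equivalence $\Ll_a\simeq\Dd(H_{\Delta_a})$ which sends $P_{a,b}(i)$ to $E_b(i)$ for all $b\in\ZZ$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{triD}. By Lemma \ref{mutation}, the space $\Hom(P_{a,0}(i),P_{a,1}(j)[n])$ has dimension $\delta_{n0}\Delta_{ij}$, and there are no morphisms of any degree from $P_{a,1}$ to $P_{a,0}$. So $P_{a,0}\oplus P_{a,1}$ is a tilting object of $\Ll_a$ with endomorphism algebra $H_{\Delta_a}$. This gives an equivalence which has the required property for $b=0,1$.

By Lemma \ref{mutation}(a), the first map of \eqref{triD} induces a bijection on $\Hom(-,P_{a,b+1})$. So it is a minimal left $(\add P_{a,b+1})$-approximation. Dually, the second map is a minimal right approximation. By (D4), the Auslander--Reiten triangles of $\Dd(H_{\Delta_a})$ have the same two properties. We conclude by induction on $b$, in both directions.
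\end{proof}

Applying (D2) to $\Gamma_b$ and to $\Delta_a$, we get
\begin{equation}\label{shift}
P_{a,b}(i)[1]\simeq P_{a+h,b}(\nu i)\simeq P_{a,b+h'}(\nu'i).
\end{equation}
For a tensor product of path algebras, the next result is the K\"unneth formula.

\begin{prop}\label{kunneth}
The space $\Hom(P_{a,b}(i),P_{a+p,b+q}(j)[n])$ vanishes unless
$$n=-\fl{p/h}-\fl{q/h'}.$$
For this value of $n$ it has dimension $(-1)^n\bigl(U_p(\Gamma)U_q(\Delta)\bigr)_{ij}$. In particular it vanishes for all $n$ if $p=-1$ or $q=-1$.
\end{prop}

\begin{proof}
Put $c=a+p$ and $Y=P_b^RP_{c,b+q}(j)$. The category $\Ll_c$ is generated by $P_{c,b}$ and $P_{c,b+1}$. The functor $P_b^R$ sends both objects into $\Ee_c$, by Lemma \ref{mutation}(b). So $Y$ lies in $\thick\Ee_c$, and it is determined by the spaces
$$\Hom(E_c(l),Y[n])\simeq\Hom(P_{c,b}(l),P_{c,b+q}(j)[n]).$$
These are computed by Lemma \ref{row} and by (D3) for $\Delta_c$. We obtain
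$$Y\simeq E_c(y)[s],\qquad\text{where }s=\fl{q/h'}\text{ and }y=(-1)^sU_q(\Delta)e_j.$$
The space in the statement is $\Hom(E_a(i),Y[n])$, and we finish by (D3) for $\Gamma_b$.
\end{proof}

\subsection{The algebra $B$}

Consider the object
$$S=P_{0,0}\oplus P_{0,1}\oplus P_{1,1}\oplus P_{1,2}$$
of $\Dd(A)$, and put $B=\End(S)$.

\begin{lem}\label{tilting}
The object $S$ is a basic tilting complex, and $B$ is $\tau_2$-finite of global dimension $\leq2$. Moreover $\Hom(S,\Se_2^{-r}S)=0$ for $r<0$.
\end{lem}

\begin{proof}
Let $(p,q)$ be the difference between the indices of two of the four summands. Either $0\leq p\leq1$ and $0\leq q\leq2$, or one of $p$ and $q$ equals $-1$. Since $h,h'\geq3$, Proposition \ref{kunneth} gives $\Hom(S,S[n])=0$ for $n\neq0$. It also shows that there are no morphisms from a later summand to an earlier one, so $S$ is basic. By \eqref{triD}, $\thick S$ contains $P_{1,0}$, and hence it contains $A$. So $S$ is tilting, and $B$ has finite global dimension.

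By \eqref{translate}, the morphisms from $S$ to shifts of $\Se_2^{-r}S$ are governed by the differences $(p+2r,q+2r)$, where $|p|\leq1$ and $|q|\leq2$. For $r=1$ both entries are non-negative. So $\Ext^n_B(B^*,B)\simeq\Hom(S,\Se_2^{-1}S[n-2])$ vanishes for $n>2$, and $B$ has global dimension $\leq2$. For $r<0$ the first entry is negative and the second is not positive, so there are no morphisms of degree $0$. There are none for $r\gg0$ either, so $B$ is $\tau_2$-finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We identify $\Dd(A)$ with $\Dd(B)$ by means of $S$.

\medskip\noindent\textit{Step 1: The fractional Calabi--Yau property.}
Put $m=2N/h+2N/h'$. Since $\nu$ and $\nu'$ are involutions, \eqref{translate} and \eqref{shift} give
$$\Se_2^{-N}P_{a,b}(i)\simeq P_{a+2N,b+2N}(i)\simeq P_{a,b}(i)[m].$$
The autoequivalence $\Se_2^N[m]$ of $\Dd(A)$ is given by a two-sided tilting complex, and it fixes every indecomposable projective module. It is therefore the twist by an automorphism of $A$, which is inner by Lemma \ref{inner}. So $\Se_2^N\simeq[-m]$, which is (1).

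\medskip\noindent\textit{Step 2: The objects $T_t(i)$.}
For $t\equiv\epsilon(i)$ we define
$$T_t(i)=\pi P_{a,a+t}(i),$$
where $a$ is any integer with $a\equiv\alpha(i)$. By \eqref{translate} the choice of $a$ does not matter. We have $T_0\oplus T_1=\pi S$. By \eqref{orbit} and Proposition \ref{kunneth}, the algebra $\End(T_t(i))$ is finite dimensional and non-negatively graded, with $\CC$ in degree $0$. So $T_t(i)$ is indecomposable. The images of \eqref{triD} and \eqref{triG} are the two triangles in (3), and the image of \eqref{shift} is the formula for $T_t(i)[1]$.

By \eqref{orbit}, the space $\Ext^1(T_t(i),T_{t'}(j))$ is a sum of the spaces of Proposition \ref{kunneth} with $n=1$ and $q-p=t'-t$. The equality $\fl{p/h}+\fl{q/h'}=-1$ forces exactly one of $p$ and $q$ to be negative. If $|t'-t|\leq1$, that one equals $-1$, and the space vanishes. So $T_t\oplus T_{t+1}$ is rigid. If $t'-t=-2$, the only possible contribution comes from $(p,q)=(0,-2)$. This gives
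\begin{equation}\label{ext}
\dim\Ext^1(T_{t+1}(i),T_{t-1}(j))=-U_{-2}(\Delta)_{ij}=\delta_{ij}.
\end{equation}
By Theorem \ref{cluster}(a) and (c), and by induction starting from $\pi S$, all the objects $T_t\oplus T_{t+1}$ are cluster-tilting. This proves (3).

\medskip\noindent\textit{Step 3: The quivers.}
Let $T=T_0\oplus T_1$. Apply $\Hom(T,-)$ to the triangles with maps
$$T_{-1}(i)\to T_0(\Delta e_i)\to T_1(i)\qquad\text{and}\qquad T_2(j)\to T_1(\Gamma e_j)\to T_0(j).$$
The cokernels of the second maps are $\Ext^1(T,T_{-1}(i))$ and $\Ext^1(T,T_2(j))$. Both have dimension $1$, by \eqref{ext} and the $2$-Calabi--Yau property. The first terms are indecomposable and, by \eqref{ext}, do not lie in $\add T$. So the second maps are the sink maps of $\add T$. It follows that the quiver of $\End(T)$ is $Q$.

By Lemma \ref{tilting}, $\End(T)$ is non-negatively graded, with $B$ in degree $0$. The sink maps are the images of the maps
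$$P_{0,0}\to P_{0,1},\qquad P_{0,1}\to P_{1,1},\qquad P_{1,1}\to P_{1,2},\qquad \Se_2P_{1,2}=P_{-1,0}\to P_{0,0}$$
occurring in \eqref{triG} and \eqref{triD}. The first three families have degree $0$ and the last has degree $1$. This gives the quiver of $B$. By Theorem \ref{cluster}(b), the deleted arrows correspond to the minimal relations of $B$. These relations therefore go from $I_{00}$ to $I_{10}$, so they are combinations of paths of length $3$. This proves (2).

\medskip\noindent\textit{Step 4: Selfinjectivity.}
Suppose that $T_t(i)\simeq T_{t'}(j)$. By \eqref{orbit}, we have $P_{a,b}(i)\simeq P_{a+p,b+q}(j)$ for some indices with $b-a=t$ and $q-p=t'-t$. There are non-zero morphisms in both directions, so
$$\fl{p/h}+\fl{q/h'}=0=\fl{-p/h}+\fl{-q/h'}.$$
Hence $p/h$ and $q/h'$ are opposite integers, and $h+h'$ divides $t'-t$. Conversely, (3) gives $T_{t+h+h'}\simeq T_t$.

Now $T[2]\simeq T_{2h'}\oplus T_{2h'+1}$. Since $h+h'>2$, this object is isomorphic to $T$ if and only if $h+h'$ divides $2h'$, that is, if and only if $h=h'$. So (4) follows from Theorem \ref{cluster}(d).
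\end{proof}

\section{Examples}

If the bigraph is the product of two Dynkin diagrams, the non-zero blocks of $\Delta$ are identity matrices, and we may take identity functors. Then $A$ is the tensor product of two path algebras, as in \cite{Kel13}.

Next, let $\Lambda$ be an $ADE$ diagram with $n\geq2$ vertices and Coxeter number $h$. Its \emph{twist} \cite{Ste} is the bigraph
$$\Gamma=\begin{pmatrix}\Lambda&0\\0&\Lambda\end{pmatrix},\qquad\Delta=\begin{pmatrix}0&\Lambda\\\Lambda&0\end{pmatrix}.$$
The module functor is $V\otimes-$, and $h'=h$. We obtain a $2$-representation-finite algebra with $2n$ simple modules, on whose derived category $\Se^h\simeq[2h-4]$.

Finally, let $\Gamma$ be the disjoint union of $D_{10}$ and $E_7$, both of Coxeter number $18$. Label their vertices $x_0,\dots,x_7,f,f'$ and $y_0,\dots,y_6$, as in the proof of Proposition \ref{lift}. Let the $\Delta$-neighbours be given by the table
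$$\begin{array}{c|c|c|c|c|c|c|c|c|c}
x_0&x_1&x_2&x_3&x_4&x_5&x_6&x_7&f&f'\\\hline
y_0&y_1&y_2&y_3&y_4,y_6&y_3,y_5&y_2,y_4&y_1,y_3&y_0,y_6&y_2
\end{array}$$
The components of $\Delta$ are again $D_{10}$ and $E_7$, so $h'=18$. The module functor is the one of Case 4, for $j=y_0$. The four layers of $B$ are
$$\{x_0,x_2,x_4,x_6,f,f'\}\to\{y_0,y_2,y_4,y_6\}\to\{y_1,y_3,y_5\}\to\{x_1,x_3,x_5,x_7\}.$$
The algebra $B$ is $2$-representation-finite. Since $\nu$ and $\nu'$ are trivial, the argument of Step 1 gives $\Se^9\simeq[16]$.

This algebra is not derived equivalent to a tensor product of Dynkin path algebras. Indeed, it has $17$ simple modules, so such a product would be a single Dynkin path algebra, whose Calabi--Yau dimension is less than $1$.

\end{document}
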